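\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Graphs of non-separating multicurves]
{A short proof of hyperbolicity for graphs of non-separating multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface of genus $g\geq 2$ with $m\geq 0$ punctures.
Hamenst\"adt proved that the graph $\NC(S,k)$ of non-separating multicurves
with $k$ components is hyperbolic for $k<g/2+1$. We give a short proof
which uses only linear algebra in mod $2$ homology and the guessing
geodesics criterion. The resulting hyperbolicity constant depends on $k$
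but not on $S$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g\geq 2$ with $m\geq 0$ punctures.
Its \emph{curve graph} has a vertex for each isotopy class of essential
simple closed curves and an edge for each pair of classes with disjoint
representatives. Masur and Minsky \cite{MM99} discovered that this graph
is hyperbolic. By now there are very short proofs of this fact by surgery
\cite{HPW15,PS17}.

We are concerned with a relative of the curve graph from \cite{H14}. Call a
multicurve $\nu$ \emph{non-separating} if $S-\nu$ is connected. For
$1\leq k\leq g$, the graph $\NC(S,k)$ has as vertices the isotopy classes of
non-separating multicurves with $k$ components. Two vertices span an edge of
length one when they share $k-1$ components and the two remaining
components can be made disjoint. We give an elementary proof of the
following.

\begin{theo}
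For each $k\geq 1$ there is a number $\delta(k)>0$ such that $\NC(S,k)$ is
connected and $\delta(k)$-hyperbolic whenever $g\geq 2$ and $k<g/2+1$.
\end{theo}

Hyperbolicity in this range is due to Hamenst\"adt \cite{H14}. Her proof is
a double induction over electrifications, based on hyperbolicity of curve
graphs and on subsurface projections, and she notes that the methods of
\cite{MS13} apply as well. A later proof goes through Vokes' theorem that
graphs of multicurves are hierarchically hyperbolic \cite{V22}, see
\cite{RV22}. For $k=1$, Rasmussen \cite{R20} gave a direct argument with
bicorn curves, which yields a constant independent of $S$. To our knowledge,
independence of $S$ is new for $k\geq 2$.

The work closest to ours is \cite{HPW15,PS17,R20}. From \cite{HPW15,PS17}
we take the plan of moving from $\alpha$ to $\beta$ through unions of pieces
of $\alpha$ and $\beta$, and of treating a triangle by following the third
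curve up to the first moment at which it closes up with one of the other two.
The use of homology to find non-separating curves in such unions is taken
from \cite{R20}. What we add is to perform no surgery, and to record
instead the rank of the homology carried by the whole union. A graph in $S$
of rank at least $2k-1$ has a vertex of $\NC(S,k)$ in its regular
neighborhood. A graph of rank at most $2g-2k+1$ has one in its complement.
These two ranges overlap precisely if $k<g/2+1$, and a graph with both
properties determines a vertex up to a bounded error. An exchange argument
shows that adding one edge to such a graph, and deleting any number of
others, moves this vertex only a bounded amount. This one estimate gives
both the paths and the thinness of their triangles.

Section 2 states the hyperbolicity criterion, the only result we import
beyond basic surface topology. The exchange estimate is proved in Section 3,
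and the theorem is deduced in Section 4.

\section{A criterion for hyperbolicity of graphs}

In this section $(\mathcal G,d)$ is a graph with edges of length one, which
need not be locally finite. The guessing geodesics criterion of Masur and
Schleimer \cite{MS13} reads as follows in the form given by Bowditch
\cite[Proposition 3.1]{B14}.

\begin{theorem}\label{guess}
Let $\mathcal G$ be connected and let $D>0$. Suppose that each pair of
vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing
$x$ and $y$, that $\mathcal L(x,y)$ has diameter at most $D$ in $\mathcal G$
if $d(x,y)\leq 1$, and that $\mathcal L(x,y)$ lies in the $D$-neighborhood of
$\mathcal L(x,z)\cup\mathcal L(z,y)$ for all vertices $x,y,z$. Then
$\mathcal G$ is $\delta$-hyperbolic, where $\delta$ depends only on $D$.
\end{theorem}

We use it for sets of vertices rather than subgraphs.

\begin{corollary}\label{criterion}
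Let $R\geq 1$. Suppose that each pair of vertices $x,y$ of $\mathcal G$ is
assigned a set of vertices $L(x,y)$ containing $x$ and $y$, with the
following properties.
\begin{enumerate}
\item Each point of $L(x,y)$ is joined to $y$ by a finite sequence in $L(x,y)$
whose consecutive terms are at distance at most $R$.
\item If $d(x,y)\leq 1$ then $L(x,y)$ has diameter at most $R$.
\item For all $x,y,z$, the set $L(x,y)$ lies in the $R$-neighborhood of
$L(x,z)\cup L(z,y)$.
\end{enumerate}
Then $\mathcal G$ is connected and $\delta$-hyperbolic, where $\delta$
depends only on $R$.
\end{corollary}
\begin{proof}
Let $\mathcal L(x,y)$ be the subgraph spanned by the vertices within distance
$R$ of $L(x,y)$. By (1) it is connected, and hence so is $\mathcal G$.
Now apply Theorem \ref{guess} with $D=3R+1$.
\end{proof}

\section{Multicurves carried by embedded graphs}

From now on $g\geq 2$ and $k<g/2+1$. As $g$ and $k$ are integers, the second
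condition can be written as
\begin{equation}\label{range}
2k-1\leq 2g-2k+1.
\end{equation}
For brevity, a non-separating multicurve with $k$ components is called a
\emph{system}. We write $d$ for the distance in $\NC(S,k)$, which for the
moment may be infinite.

Let $\bar S$ be the closed surface obtained by filling in the punctures,
and equip $H=H_1(\bar S;\mathbb Z/2)$ with the intersection form. All
homology has coefficients in $\mathbb Z/2$. Disjoint simple closed curves in
$S$ form a non-separating multicurve if and only if their classes in $H$ are
linearly independent. For $X\subset\bar S$ let $V(X)$ be the image of
$H_1(X)$ in $H$, and call $\rk(X)=\dim V(X)$ the \emph{rank} of $X$.

A \emph{graph in $S$} is a finite embedded graph with piecewise smooth edges.
It may be empty or disconnected, and it may have loops and multiple edges.
A \emph{subgraph} is a union of closed edges. Adding an edge to a subgraph
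raises its rank by at most one.

\begin{definition}
A graph $\Gamma$ in $S$ \emph{carries} a system $\xi$ if $\xi$ is isotopic in
$S$ into a regular neighborhood of $\Gamma$ in $S$. The graph is \emph{large}
if it carries some system. It is \emph{balanced} if it is large and
$\rk(\Gamma)\leq 2k-1$.
\end{definition}

This section is devoted to the following exchange estimate. The point is that
no bound is required on the number of edges of $\Gamma$ outside $\Gamma'$.

\begin{proposition}\label{exchange}
Let $\Gamma,\Gamma'$ be balanced subgraphs of a graph in $S$, carrying
systems $\xi,\xi'$ respectively. If $\Gamma'$ has $n$ edges outside $\Gamma$, then
\[d(\xi,\xi')\leq 2k+4kn.\]
\end{proposition}

We start with an instance of the Steinitz exchange lemma.

\begin{lemma}\label{disjoint}
Systems $\xi,\mu$ which can be realized disjointly satisfy $d(\xi,\mu)\leq k$.
\end{lemma}
\begin{proof}
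If $\xi\neq\mu$, pick a component $x$ of $\xi$ which is not a component of
$\mu$. The classes of $\xi-x$ span a space of dimension $k-1$, so some
component $y$ of $\mu$ has its class outside this space. Then $(\xi-x)\cup y$
is a system adjacent to $\xi$. It is still disjoint from $\mu$, and it shares
one more component with $\mu$. Repeat.
\end{proof}

Next let $Y\subset\bar S$ be a compact subsurface, possibly disconnected,
whose boundary avoids the punctures. Let $h(Y)$ be the sum of the genera of
its components, and let $j(Y)$ be the dimension of the subspace of $H$
spanned by its boundary circles.

\begin{lemma}\label{subsurface}
Write $h=h(Y)$ and $j=j(Y)$.
\begin{enumerate}
\item $\rk(Y)=2h+j$, and $j$ is the dimension of the radical of the
intersection form on $V(Y)$.
\item The maximal number of components of a non-separating multicurve in $Y$
is $h+j$. In particular, it is determined by $V(Y)$ and is at least $\rk(Y)/2$.
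\item The closure $Y'$ of $\bar S-Y$ has rank $2g-\rk(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H_1(Y)$ is generated by the boundary circles together with $h$
mutually disjoint pairs of simple closed curves $u_i,v_i$, where $u_i$ crosses
$v_i$ once. We choose these curves to avoid the punctures. The pairs span a
non-degenerate subspace of $H$ of dimension $2h$, and the span $B$ of the
boundary circles is orthogonal to all of $V(Y)$. This gives (1).

The curves $u_i$, together with $j$ boundary circles forming a basis of $B$,
make up a non-separating multicurve. Conversely, the classes of any
multicurve in $Y$ span an isotropic subspace of $V(Y)$. Its image in the
non-degenerate space $V(Y)/B$ has dimension at most $h$, so its own dimension
is at most $h+j$. This gives (2).

Finally, $V(Y')$ is the kernel of the map
$H\to H_1(\bar S,Y')\cong H_1(Y,\partial Y)\cong H^1(Y)$, which pairs a class
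with the cycles in $Y$. Thus $V(Y')=V(Y)^\perp$, and (3) follows.
\end{proof}

\begin{corollary}\label{graphs}
Let $\Gamma$ be a graph in $S$.
\begin{enumerate}
\item Whether $\Gamma$ is large depends only on $V(\Gamma)$.
\item If $\Gamma$ is not large then $\rk(\Gamma)\leq 2k-2$, and so adding one
edge results in a graph of rank at most $2k-1$.
\item If $\rk(\Gamma)\leq 2g-2k+1$ then some system is disjoint from $\Gamma$,
and any two systems carried by $\Gamma$ are at distance at most $2k$.
This applies in particular if $\rk(\Gamma)\leq 2k-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) and (2) apply Lemma \ref{subsurface}(2) to a regular neighborhood $N$
of $\Gamma$. In (3), the complement of $N$ has rank at least $2k-1$ by
Lemma \ref{subsurface}(3), so it contains a system $\mu$. By
Lemma \ref{disjoint}, every system carried by $\Gamma$ is within distance $k$ of
$\mu$. The last assertion is (\ref{range}).
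\end{proof}

The next lemma handles the exchange of a single edge.

\begin{lemma}\label{onestep}
Let $\Delta$ be a subgraph and let $e,f$ be edges of a graph in $S$. Suppose
that $\Delta\cup e$ and $\Delta\cup f$ are large but $\Delta$ is not. Then
some system carried by $\Delta\cup e$ is within distance $2k$ of some system
carried by $\Delta\cup f$.
\end{lemma}
\begin{proof}
Put $W=\Delta\cup e\cup f$. If $\rk(W)\leq 2g-2k+1$, apply
Corollary \ref{graphs}(3) to $W$. Otherwise (\ref{range}) and
Corollary \ref{graphs}(2) give
\[2k\leq 2g-2k+2\leq \rk(W)\leq\rk(\Delta)+2\leq 2k.\]
Hence $g=2k-1$, and $k\geq 2$ because $g\geq 2$. Moreover $\Delta$ has rank
$2k-2$, the graph $W$ has rank $2k$, and so $\Delta\cup e$ and $\Delta\cup f$
have rank $2k-1$. Choose regular neighborhoods $N,N_e,N_f,N_W$ of
$\Delta,\Delta\cup e,\Delta\cup f,W$ such that $N$ lies in the interiors of
$N_e$ and $N_f$, and these lie in the interior of $N_W$.

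We have $2h(N)+j(N)=2k-2$, and $h(N)+j(N)\leq k-1$ since $\Delta$ is not
large. So $j(N)=0$ and $h(N)=k-1$. Thus $V(N)$ is non-degenerate and $N$
contains a non-separating multicurve $\nu$ with $k-1$ components. The class
of a non-separating curve disjoint from $N$ is non-zero and orthogonal to
$V(N)$, so it does not lie in $V(N)$. Any such curve therefore completes $\nu$
to a system.

As $N_e$ and $N_f$ have odd rank, Lemma \ref{subsurface}(1) provides
non-separating boundary circles $x$ of $N_e$ and $y$ of $N_f$. The complement
of $N_W$ has rank $2g-2k=2k-2>0$, so it contains a non-separating curve $z$.
In the sequence of systems $\nu\cup x,\ \nu\cup z,\ \nu\cup y$, consecutive
terms are equal or adjacent. The first is carried by $\Delta\cup e$ and the
last by $\Delta\cup f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
We induct on $n$. For $n=0$ both systems are carried by $\Gamma$, and
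Corollary \ref{graphs}(3) applies. For $n\geq 1$, let $e$ be an edge of
$\Gamma'$ outside $\Gamma$ and let $\Gamma'-e$ be the union of the other edges
of $\Gamma'$. It suffices to find a balanced subgraph which has $n-1$ edges
outside $\Gamma$ and carries a system within distance $4k$ of $\xi'$.

If $\Gamma'-e$ is large then it is such a subgraph, by
Corollary \ref{graphs}(3) applied to $\Gamma'$. If not, add the edges of
$\Gamma$ to $\Gamma'-e$ one at a time. The final graph contains $\Gamma$ and is
large. So on the way we find a graph $\Delta\supset\Gamma'-e$ which is not
large and an edge $f$ of $\Gamma$ such that $\Delta\cup f$ is large. The graph
$\Delta\cup e$ contains $\Gamma'$ and hence carries $\xi'$. By
Corollary \ref{graphs}(2), both $\Delta\cup e$ and $\Delta\cup f$ are balanced.
Every system carried by $\Delta\cup e$ is within distance $2k$ of $\xi'$, so
by Lemma \ref{onestep} some system carried by $\Delta\cup f$ is within
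distance $4k$ of $\xi'$. Since $\Delta\cup f$ has $n-1$ edges outside $\Gamma$,
we are done.
\end{proof}

\section{Proof of the theorem}

In this section we construct sets to which Corollary \ref{criterion} applies.
Fix a complete hyperbolic metric of finite area on $S$. The letters
$\alpha,\beta,\gamma$ will denote systems realized by geodesics, so that
$\alpha\cup\beta\cup\gamma$ is a graph in $S$.

For each system $\alpha$, choose once and for all an order of its components,
and a starting point and a direction on each component. Now draw the
components one after the other. An \emph{initial part} of $\alpha$ is what has
been drawn at some moment. Thus it is either empty, or it consists of the
first $i-1$ components and a non-degenerate closed initial arc of the $i$-th,
which may be the whole component. An initial part has at most $k$ connected
components, and its rank is at most $k\leq 2k-1$.

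We always include the starting points among the vertices of our graphs. Then
the initial parts of $\alpha$ which are subgraphs form a finite chain from
$\emptyset$ to $\alpha$, in which each step adds one edge.

\begin{definition}
The set $L(\alpha,\beta)$ consists of all systems carried by a balanced graph
$a\cup b$, where $a$ is an initial part of $\alpha$ and $b$ is an initial part
of $\beta$.
\end{definition}

Note that $L(\alpha,\beta)=L(\beta,\alpha)$, and that this set contains $\alpha$
and $\beta$.

\begin{lemma}\label{connected}
Each $\xi\in L(\alpha,\beta)$ is joined to $\beta$ by a finite sequence in
$L(\alpha,\beta)$ whose consecutive terms are at distance at most $6k$.
\end{lemma}
\begin{proof}
Let $\xi$ be carried by the balanced graph $a\cup b$. Subdivide
$\alpha\cup\beta$ so that $a$ and $b$ are subgraphs, and consider only initial
parts which are subgraphs. Let
$\emptyset=a_0\subset a_1\subset\dots\subset a_p=a$ be the chain of initial
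parts of $\alpha$ up to $a$. Let $b_i$ be the smallest initial part of $\beta$
for which $\Gamma_i=a_i\cup b_i$ is large. It exists because $\beta$ is large.
The graph $\Gamma_i$ is balanced: this is clear if $b_i$ is empty, and otherwise
it follows from minimality and Corollary \ref{graphs}(2).

Choose a system $\xi_i\in L(\alpha,\beta)$ carried by $\Gamma_i$. Since
$\Gamma_0\subset\beta$, we have $\xi_0=\beta$. Since $b_{i+1}\subset b_i$, the
graph $\Gamma_{i+1}$ has at most one edge outside $\Gamma_i$, and
$d(\xi_i,\xi_{i+1})\leq 6k$ by Proposition \ref{exchange}. Finally
$\Gamma_p\subset a\cup b$, so that $d(\xi_p,\xi)\leq 2k$.
\end{proof}

For triangles we need balanced graphs with few edges outside a given initial
part.

\begin{lemma}\label{few}
Let $a$ be an initial part of a system, and let $\mu$ be a system, not
necessarily geodesic, which meets $a$ in finitely many points. View $a\cup\mu$
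as a graph whose edges outside $a$ are the closures of the components of
$\mu-a$. Then $a\cup\mu$ has a balanced subgraph with at most $3k-2$ edges
outside $a$.
\end{lemma}
\begin{proof}
Starting from $a$, keep adding edges of $\mu$ which join two different
connected components. After at most $k-1$ steps this ends with a graph $F$.
No new cycles were created, so $\rk(F)\leq k$. Every remaining edge $e$ of
$\mu$ is a loop or has both ends in one component of $F$, and hence lies on a
cycle $z_e$ in $F\cup e$. The classes $[z_e]$ span $V(a\cup\mu)/V(F)$. Choose
$e_1,\dots,e_q$ whose classes form a basis of this space, and put
$F_i=F\cup e_1\cup\dots\cup e_i$ for $0\leq i\leq q$. Then $\rk(F_i)=\rk(F)+i$.

The graph $a\cup\mu$ is large and $V(F_q)=V(a\cup\mu)$, so $F_q$ is large by
Corollary \ref{graphs}(1). Let $i$ be minimal such that $F_i$ is large. Then
$F_i$ is balanced, by $\rk(F)\leq k$ if $i=0$ and by Corollary \ref{graphs}(2)
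if $i>0$. In particular $i\leq 2k-1$, and $F_i$ has at most $(k-1)+(2k-1)$ edges
outside $a$.
\end{proof}

\begin{lemma}\label{thin}
For all $\alpha,\beta,\gamma$, each $\xi\in L(\alpha,\beta)$ is within distance
$24k^2$ of $L(\alpha,\gamma)\cup L(\gamma,\beta)$.
\end{lemma}
\begin{proof}
Let $\xi$ be carried by the balanced graph $a\cup b$, and subdivide
$\alpha\cup\beta\cup\gamma$ so that $a$ and $b$ are subgraphs. Among the initial
parts of $\gamma$ which are subgraphs, let $c$ be the smallest for which at
least one of $a\cup c$ and $b\cup c$ is large. Then \emph{both} of these graphs
have rank at most $2k-1$. This is clear if $c$ is empty, and otherwise it
follows from minimality and Corollary \ref{graphs}(2). By symmetry we may
assume that $a\cup c$ is large. It is then balanced and carries a system
$\eta\in L(\alpha,\gamma)$.

By Corollary \ref{graphs}(3) there is a system $\mu$ disjoint from $b\cup c$.
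We perturb it slightly to be transverse to $\alpha$. Lemma \ref{few} gives a
balanced graph $Z\subset a\cup\mu$ with at most $3k-2$ edges outside $a$. Since
$\mu$ misses $b\cup c$, these edges need not be subdivided when we pass to the
graph $a\cup b\cup c\cup\mu$. In this graph, $Z$ thus has at most $3k-2$ edges
outside $a\cup b$, and at most $3k-2$ edges outside $a\cup c$. If $\zeta$ is a
system carried by $Z$, two applications of Proposition \ref{exchange} yield
\[d(\xi,\eta)\leq d(\xi,\zeta)+d(\eta,\zeta)
\leq 2\bigl(2k+4k(3k-2)\bigr)\leq 24k^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of the Theorem]
We apply Corollary \ref{criterion} to the sets $L(\alpha,\beta)$ with
$R=24k^2$. Properties (1) and (3) are Lemma \ref{connected} and
Lemma \ref{thin}. For (2), let $d(\alpha,\beta)\leq 1$. Then $\alpha\cup\beta$ is
a disjoint union of simple closed geodesics, and its regular neighborhood is a
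union of annuli. Every member of $L(\alpha,\beta)$ therefore consists of
components of $\alpha\cup\beta$. By Lemma \ref{disjoint}, the diameter of
$L(\alpha,\beta)$ is at most $k$. Since $R$ depends only on $k$, so does the
hyperbolicity constant.
\end{proof}

\noindent
{\bf Remark:} The bound on $k$ entered only through the inequality
(\ref{range}), and it cannot be relaxed. If it fails, then $S$ contains two
disjoint subsurfaces of genus $g-k+1$, each of which is met by every system.
Aougab and Schleimer observed that such pairs of subsurfaces obstruct
hyperbolicity, see \cite[Section 4]{H14} and also \cite{RV22}.

\end{document}
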